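\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hecke}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\alg}[1]{\mathbf{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
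\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\title[Slope Decompositions of Hecke Polynomials]{Slope Decompositions of Hecke Polynomials over Parabolic Hecke Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\alg G$ be a connected reductive group over a $p$-adic field and let $\alg P$ be any parabolic subgroup. We prove that Hecke polynomials of $\alg G$, including those of all unramified Langlands $L$-functions, decompose by slopes over the Hecke algebra of $\alg P$, uniquely up to units. Consequently, every decomposition of the Satake transform into factors with separated slopes can be lifted, although the lifts may have larger degree. No positivity is required of the factors. For a Borel subgroup of a split group, all Satake roots can be separated in this way, as Gritsenko showed for the standard polynomial of $\mathrm{GL}_n$. The theorem also holds at deeper level. The proof is an induction over graded nilpotent orbits.
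\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation}\label{subsec:motivation}
A polynomial that is irreducible over a spherical Hecke algebra may decompose over the Hecke algebra of a parabolic subgroup. Andrianov used such decompositions to relate the eigenvalues of a Siegel modular form to its Fourier coefficients. The smallest example already shows what a general theorem should look like.

Let $G=\mathrm{PGL}_2(\Q_p)$. The Hecke algebra of the Borel subgroup has two generators $X,X^*$ and the single relation $XX^*=1$, and the spherical Hecke algebra is $\C[X+X^*]$, cf.\ \cite[\S5.5]{Hey}. The Satake transform extends to the homomorphism $\Theta$ with $\Theta(X)=x$ and $\Theta(X^*)=x^{-1}$. Let $Q_j(t)$ be the spherical polynomial with Satake transform $(1-x^jt)(1-x^{-j}t)$, and put $E=1-X^*X$. Then
\begin{align}
Q_1(t)&=(1-Xt)(1-X^*t),\label{eq:Q1}\\
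Q_2(t)&=(1-X^2t)(1+Et)(1-X^{*2}t).\label{eq:Q2}
\end{align}
The algebra acts on sequences $a=(a_n)_{n\ge0}$ by $(a|X)_n=a_{n-1}$ and $(a|X^*)_n=a_{n+1}$, where $a_{-1}=0$. The normalized Fourier coefficients of a Hecke eigenform at the powers of $p$ form an eigenvector of $X+X^*$. If $Q_{2,a}(t)\in\C[t]$ is the eigenvalue of $Q_2(t)$, then \eqref{eq:Q2} gives
\[
Q_{2,a}(t)\cdot\sum_{n\ge0}a_{2n}t^n=(1+t)\,a_0 ,
\]
the identity behind the Dirichlet series of the symmetric square.

Give $X$ and $X^*$ the degrees $1$ and $-1$. Then the factors in \eqref{eq:Q2} are arranged by decreasing \emph{slopes} $2,0,-2$. The middle one is invisible in the Satake transform, yet it supplies the numerator $1+t$. A middle factor of this kind also occurs in Andrianov's decomposition of the standard polynomial of the symplectic group \cite[Ch.~3, \S6]{AZ}.

Andrianov \cite{And} proved a decomposition theorem for the Siegel parabolic. Gritsenko treated the classical groups with the stabilizer of a line \cite{Gri90}, and he split the standard polynomial of $\mathrm{GL}_n$ into linear factors over the Hecke algebra of the Borel subgroup \cite{Gri92}. The latter result enters Januszewski's construction of $p$-adic $L$-functions \cite{Jan}. Heyer \cite{Hey} extended Andrianov's theorem to reductive groups, under the hypothesis that a strictly positive element is a root of its Hecke polynomial, and verified this for non-obtuse parabolics. For unramified groups, Boumasmoud \cite{Bou} obtained such a root relation for the $U$-operator of a cocharacter.

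The theorems of Andrianov and Heyer concern two factors, one of which must come from the positive or the negative part of the Hecke algebra of the Levi subgroup. This is a severe restriction even when the root relation is known. For instance, only two of the $240$ non-zero weights in the adjoint polynomial of $E_8$ are dominant or antidominant. We show that a decomposition by slopes, as in \eqref{eq:Q2}, exists for all groups, all parabolics and all Hecke polynomials.

\subsection{Main results}
Let $F$ be a finite extension of $\Q_p$ and let $G$ be the group of $F$-points of a connected reductive group. Let $B$ be a minimal parabolic subgroup with Levi subgroup $Z$, and let $K$ be a special parahoric subgroup attached to a point in the apartment of $Z$. We write $K_X=K\cap X$ and $\Lambda=Z/K_Z$. Hecke algebras have complex coefficients. For a parabolic $P\supseteq B$ we have
\[
\Hecke(K,G)\subseteq\Hecke(K_P,P)\xrightarrow{\ \Theta\ }\C[\Lambda],
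\]
and the composite is the Satake transform.

We call $d\in1+t\Hecke(K,G)[t]$ a \emph{Hecke polynomial} if
\begin{equation}\label{eq:binomial}
\Theta(d)=\prod_j\bigl(1-c_je^{\mu_j}t^{k_j}\bigr),\qquad c_j\in\C^\times,\ \mu_j\in\Lambda,\ k_j\ge1.
\end{equation}
If $G$ is unramified and $K$ is hyperspecial, this includes the polynomial $d_r$ that defines the Langlands $L$-factor of any representation $r$ of the $L$-group.

A dominant real cocharacter $\ell$ determines a parabolic $P_\ell\supseteq B$, and every standard parabolic arises in this way. It also determines real gradings $\deg_\ell$ on $\Hecke(K_{P_\ell},P_\ell)$ and on $\C[\Lambda]$, see \S\ref{subsec:notation}. The \emph{slope} of $1-ce^\mu t^k$ is $\deg_\ell(e^\mu)/k$.

\begin{defn}
A polynomial $f$ with constant term $1$ is \emph{pure of slope $\tau$} if the homogeneous components of the $n$-th coefficient of the power series $f^{-1}$ have degree $\tau n+o(n)$.
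\end{defn}

\begin{thm}[Theorem~\ref{thm:decomp}]\label{intro:decomp}
Let $d$ be a Hecke polynomial and let $P=P_\ell$. There are real numbers $\tau_1>\dots>\tau_m$ and polynomials $f_i\in1+t\Hecke(K_P,P)[t]$ such that:
\begin{itemize}
\item $d=f_1f_2\dotsm f_m$;
\item $f_i$ is pure of slope $\tau_i$;
\item $\Theta(f_i)$ is the product of the factors of slope $\tau_i$ in \eqref{eq:binomial}.
\end{itemize}
The decomposition is unique up to inserting units of $\Hecke(K_P,P)[t]$.
\end{thm}

The product in the last item may be empty, as in \eqref{eq:Q2}.

\begin{cor}[Corollaries~\ref{cor:lift} and~\ref{cor:linear}]\label{intro:cor}
\leavevmode
\begin{enumerate}
\item Group the factors of \eqref{eq:binomial} into $\tilde g_1,\dots,\tilde g_k$ so that all slopes in $\tilde g_i$ exceed all slopes in $\tilde g_j$ for $i<j$. Then $d=g_1\dotsm g_k$ in $\Hecke(K_P,P)[t]$, with $g_i(0)=1$ and $\Theta(g_i)=\tilde g_i$.
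\item Let $G$ be split, let $K$ be hyperspecial, and let $r$ be an $n$-dimensional representation of the dual group. Then $d_r=g_1\dotsm g_n$ in $\Hecke(K_B,B)[t]$, where $g_i(0)=1$ and the $\Theta(g_i)$ are the $n$ linear factors of $\Theta(d_r)$.
\item In the situation of \textup{(ii)}, $d_r$ is a product of linear polynomials over $\Hecke(K',B)$, for a conjugate $K'\subseteq K_B$ of $K_B$.
\end{enumerate}
\end{cor}

For example, the spinor polynomial of genus $n$ has Satake transform $\prod_{I}(1-x_0\prod_{i\in I}x_i\cdot t)$, where $I\subseteq\{1,\dots,n\}$. Over the Siegel parabolic it decomposes into $n+1$ factors, one for each value of $|I|$, and over the Borel subgroup into $2^n$ factors.

Unlike the theorems of Andrianov and Heyer, ours does not preserve degrees, so it does not contain theirs. By \eqref{eq:Q2} and uniqueness, this loss is unavoidable for pure factors. We do not know whether the $g_i$ in Corollary~\ref{intro:cor} can always be chosen with $\deg g_i=\deg\Theta(g_i)$.

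To prove Theorem~\ref{intro:decomp} we first allow the factors to be maps between projective modules. We say that $d$ \emph{splits at $(\ell,\tau)$} if it is a composite of three such maps, whose slopes are $>\tau$, $=\tau$ and $<\tau$. The main technical result reduces this property to Levi subgroups, at any principal congruence level.

\begin{thm}[Theorem~\ref{thm:main}]\label{intro:main}
Let $d$ be a polynomial with constant term $1$ over the Hecke algebra of $G$, and let $\tau\in\R$. Suppose that, for every real cocharacter $\ell$, it splits at $(\ell,\tau)$ over the Hecke algebra of the Levi quotient of $P_\ell$. Then, for every $\ell$, it splits at $(\ell,\tau)$ over the Hecke algebra of $P_\ell$.
\end{thm}

The Hecke algebra of $P_\ell$ is filtered by ideals whose layers correspond to nilpotent orbits in the graded pieces of the Lie algebra. The idea is that a splitting can be lifted through such a layer while $\ell$ moves in the direction of the neutral element of the orbit. We therefore move $\ell$ backwards in this direction, changing the parabolic on the way, until we reach a Levi quotient.

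This deformation, with its critical values, is modeled on the deformation of Whittaker pairs by Gomez, Gourevitch and Sahi \cite{GGS17,GGS21}. The finiteness argument in Lemma~\ref{lem:extend} is in the spirit of Ranicki's work on Novikov rings \cite{Ran}. Part (iii) of Corollary~\ref{intro:cor} uses Higman's linearization trick \cite{Hig}.

\subsection{Structure of the paper}
In \S\ref{sec:prelim} we set up Hecke algebras and recall facts on graded nilpotent orbits. In \S\ref{sec:slopes} we develop slopes over an arbitrary graded algebra and prove the deformation result, Proposition~\ref{prop:slide}. The induction is carried out in \S\ref{sec:induction}. In \S\ref{sec:decomp} we show that the resulting projective modules are free and deduce the decomposition theorem, including its version for polynomials over the Bernstein center.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}\label{subsec:notation}
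Let $q$ be the order of the residue field of $F$. Algebraic groups are written in boldface and their groups of $F$-points in lightface. Dimensions are those of algebraic varieties, and orbits are geometric orbits.

Let $\alg S\subseteq\alg Z$ be the maximal split torus, let $\fg$ be the Lie algebra of $\alg G$, and put $\fa=X_*(\alg S)\otimes\R$. We fix a scalar product on $\fa$ which is the orthogonal sum of the Killing form on the span of the coroots and of any scalar product on the central part.

All parabolic subgroups $P=LU$ are assumed to contain $Z$, but not necessarily $B$. They satisfy $G=KP$ and $K_P=K_LK_U$. Let $\fa_L\subseteq\fa$ be the common kernel of the roots of $L$. Define $v_P\colon P\to\fa_L$ by $\langle\chi,v_P(p)\rangle=\val\chi(p)$ for all $F$-rational characters $\chi$ of $\alg P$. For $\ell\in\fa_L$ put
\[
\deg_\ell(p)=(\ell,v_P(p)).
\]
This is compatible with passing to a smaller parabolic.

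For $\ell\in\fa$ and $a\in\R$, let $\fg_a=\fg_a(\ell)$ be the sum of the weight spaces of $\alg S$ with weight $\gamma$ such that $\gamma(\ell)=a$. Let $P_\ell=L_\ell U_\ell$ be the parabolic with Lie algebra $\bigoplus_{a\ge0}\fg_a$. For $c>0$, let $U_{\ell\ge c}$ and $U_{\ell>c}$ be its normal subgroups with Lie algebras $\bigoplus_{a\ge c}\fg_a$ and $\bigoplus_{a>c}\fg_a$.

\subsection{Parabolic Hecke algebras}\label{subsec:Hecke}
Fix an open normal subgroup $K_0\subseteq K$ with $K_0\cap P=(K_0\cap L)(K_0\cap U)$ for all $P$. One may take $K_0=K$ or a principal congruence subgroup. Put $M=\C[K_0\backslash G]$ and $\Hecke(K_0,G)=\End_G(M)$.

Let $N\subseteq U$ be an algebraic normal subgroup of $P$, and let $M_N$ be the space of $N$-coinvariants. We define
\[
A(P,N)=\End_P(M_N).
\]
Let $\Hecke(P/N)$ be the algebra of locally constant compactly supported measures on $P/N$, and let $e$ be the idempotent of the image of $K_0\cap P$. With $m=[K:K_0K_P]$ we have
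\[
M_N\cong\bigl(e\Hecke(P/N)\bigr)^m,\qquad A(P,N)\cong\Mat_m\bigl(e\Hecke(P/N)e\bigr).
\]
For $K_0=K$ this gives $A(P,1)=\Hecke(K_P,P)$ and $A(P,U)=\Hecke(K_L,L)$.

We grade $M$ by giving $K_0kp$ the degree $v_P(p)$, for $k\in K$ and $p\in P$. Then $A(P,N)$ is graded by the lattice $v_P(P)\subseteq\fa_L$. If $(P',N')$ is another such pair, with $P'\subseteq P$ and $N'\supseteq N$, there is a natural homomorphism
\begin{equation}\label{eq:restrict}
A(P,N)\longrightarrow A(P',N').
\end{equation}
It preserves $\deg_\ell$ for every $\ell\in\fa_L$. The Satake transform and $\Theta$ are special cases. We use \eqref{eq:restrict} to view polynomials over $\Hecke(K_0,G)$ as polynomials over each $A(P,N)$.

\subsection{Graded nilpotent orbits}
Fix $\ell\in\fa$ and $c>0$, and put $\alg L=\alg L_\ell$. The following facts go back to Kostant \cite{Kos} and Vinberg \cite{Vin}.

\begin{lem}\label{lem:orbits}
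\leavevmode
\begin{enumerate}
\item The group $\alg L$ has finitely many orbits in $\fg_{-c}$. If an orbit $\cO$ lies in the boundary of an orbit $\cO'$, then $\dim\alg G\cO<\dim\alg G\cO'$.
\item Let $\cO\ne\{0\}$ be an orbit with an $F$-point. There is an $\mathfrak{sl}_2$-triple $(\varphi^+,H,\varphi)$ with $\varphi\in\cO(F)$, $H\in X_*(\alg S)$, $\varphi^+\in\fg_c$ and $[H,\varphi]=-2\varphi$.
\item Let $\fg_{a,j}\subseteq\fg_a$ be the subspace of $H$-weight $j$. Let $\alg L^0\subseteq\alg R\subseteq\alg L$ be the Levi subgroup and the parabolic with Lie algebras $\fg_{0,0}$ and $\bigoplus_{j\le0}\fg_{0,j}$. Put
\[
Y=\bigoplus_{j\le-2}\fg_{-c,j},\qquad Y^0=\fg_{-c,-2},\qquad\cO^0=\alg L^0\varphi.
\]
Then $\cO^0$ is open in $Y^0$, its preimage under the projection $Y\to Y^0$ is $\cO\cap Y$, and $\alg L\times^{\alg R}(\cO\cap Y)\to\cO$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
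(i) Every $y\in\fg_{-c}$ is nilpotent and satisfies $[\fg,y]\cap\fg_{-c}=[\fg_0,y]$. Hence $\alg Ly$ is open in $\alg Gy\cap\fg_{-c}$. Both assertions follow, because $\alg G$ has finitely many nilpotent orbits.

(ii) Complete $\varphi\in\cO(F)$ to a triple over $F$. The component in $\fg_0$ of its neutral element lies in $[\fg,\varphi]$ and acts on $\varphi$ by $-2$. By Morozov's lemma it is again a neutral element, and we may replace the third member of the new triple by its component in $\fg_c$. The neutral element comes from an $F$-cocharacter of $\alg L$, which we conjugate into $\alg S$ by an element of $L$.

(iii) The eigenspaces of $\ell-\frac c2H$ are modules for the triple. So $\ad\varphi\colon\fg_{0,j}\to\fg_{-c,j-2}$ is onto for $j\le0$. Thus $\cO^0$ is open in $Y^0$, and the orbit of $\varphi$ under the unipotent radical of $\alg R$ is open in the fiber of $Y\to Y^0$ over $\varphi$. That orbit is also closed. Hence $\alg R\varphi$ is the preimage of $\cO^0$.

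The centralizer of $\varphi$ in $\alg G$ lies in the parabolic of non-positive $H$-weights, so its centralizer in $\alg L$ lies in $\alg R$. The preimage of $\cO$ in $\alg L\times^{\alg R}Y$ is therefore irreducible of dimension $\dim\cO$. Every orbit in it maps onto $\cO$. So it is the single orbit of $(1,\varphi)$, which is isomorphic to $\cO$.
\end{proof}

\section{Slopes}\label{sec:slopes}
In this section $A$ is a unital $\C$-algebra graded by a lattice in a Euclidean space. For a vector $\ell$, an element of degree $\mu$ has \emph{$\ell$-degree} $(\ell,\mu)$.

\subsection{Regular maps}
Let $x$ be a matrix over $A[[t]]$. A \emph{term} of $x$ is a pair $(n,\mu)$ such that the coefficient of $t^n$ has a non-zero component of degree $\mu$. We only consider series whose terms satisfy $\|\mu\|=O(n+1)$. Let $\Sigma(x)$ be the set of limits of $\mu/n$ along sequences of terms with $n\to\infty$. It is compact, and it is empty if and only if $x$ is a polynomial. We have
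\begin{equation}\label{eq:Sigma}
\Sigma(x+y)\subseteq\Sigma(x)\cup\Sigma(y),\qquad\Sigma(xy)\subseteq\conv\bigl(\Sigma(x)\cup\Sigma(y)\bigr).
\end{equation}
Indeed, a non-empty compact convex set $D$ contains $\Sigma(x)$ if and only if, for each $\eta>0$, the terms satisfy $\operatorname{dist}(\mu,nD)\le\eta n+O_\eta(1)$. This condition passes to products. Moreover, multiplication by a polynomial does not enlarge $\Sigma$.

A \emph{regular map} is a homomorphism $f$ of finitely generated projective right $A[t]$-modules which is bijective modulo $t$. We present the modules by idempotent matrices. Then $f$ is injective and has an inverse $f^{-1}$ over $A[[t]]$, given by a geometric series. We define
\[
\Sl(f)=\Sigma(f^{-1}),
\]
which does not depend on the presentations. The numbers $(\ell,\nu)$ with $\nu\in\Sl(f)$ are the \emph{$\ell$-slopes} of $f$.

A polynomial matrix $r$ is \emph{$D$-small}, for a convex set $D$, if all its terms $(k,\mu)$ satisfy $k\ge1$ and $\mu/k\in D$. If $r$ is a $D$-small endomorphism, then $1-r$ is regular and $\Sl(1-r)\subseteq D$.

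\begin{lem}\label{lem:basic}
Let $f,g,f',g'$ be regular maps.
\begin{enumerate}
\item $\Sl(f)\cup\Sl(g)\subseteq\Sl(fg)\subseteq\conv(\Sl(f)\cup\Sl(g))$.
\item If $fg=f'g'$ and $\Sl(f')\cap\Sl(g)=\varnothing$, then $f=f'h$ and $g'=hg$ for a unique regular map $h$.
\item Let $D\supseteq\Sl(f)$ be open and convex. There are maps $p_n$ in the direction opposite to $f$ such that $1-fp_n$ and $1-p_nf$ are $D$-small for $n\gg0$, and such that all their terms $(k,\mu)$ have $k\ge n$. In particular, $p_n$ is regular with $\Sl(p_n)\subseteq D$ for $n\gg0$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from \eqref{eq:Sigma} and the identities $f^{-1}=g(fg)^{-1}$ and $g^{-1}=(fg)^{-1}f$. In (ii), the series $h=f'^{-1}f=g'g^{-1}$ has $\Sigma(h)=\varnothing$, so it is a polynomial.

For (iii), truncate $f^{-1}$ modulo $t^n$ and multiply on both sides by the presenting idempotents. Then $1-fp_n=f(f^{-1}-p_n)$ is a polynomial of degree $n+O(1)$ which is divisible by $t^n$. Its terms lie within a bounded distance of terms of $f^{-1}$. The same applies to $1-p_nf$.
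\end{proof}

\begin{defn}
Let $d\in1+tA[t]$. A \emph{splitting of $d$ at $(\ell,\tau)$} is a decomposition of $d\colon A[t]\to A[t]$ into regular maps,
\[
d=f_>\,f_=\,f_<,
\]
whose $\ell$-slopes are respectively $>\tau$, $=\tau$ and $<\tau$.
\end{defn}

\begin{lem}\label{lem:patch}
\leavevmode
\begin{enumerate}
\item A splitting at $(\ell,\tau)$ is unique up to unique isomorphism.
\item Splittings at $(\ell,\tau)$ are preserved by base change along homomorphisms that preserve the $\ell$-degree.
\item Let $A=A_1\times_{A_0}A_2$, where all maps preserve the $\ell$-degree and $A_2\to A_0$ is surjective. If $d$ splits at $(\ell,\tau)$ over $A_1$ and $A_2$, then it does so over $A$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:basic}(ii), and (ii) is clear. In (iii), the two splittings become isomorphic over $A_0$. By Milnor patching \cite[\S2]{Mil}, the fiber products of the corresponding modules are finitely generated projective over $A[t]$ and recover the given modules by base change. The maps patch to regular maps. Their slopes are as required, since $A\to A_1\times A_2$ is injective.
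\end{proof}

\subsection{Extending factors of positive slope}
Fix a vector $H$.

\begin{defn}
A graded homomorphism $A\to A'$ is \emph{$H$-positive} if:
\begin{enumerate}[label=(P\arabic*)]
\item $A'$ is flat as a left and as a right $A$-module, and $A'\otimes_AA'=A'$;
\item every homogeneous element of $A'$ of positive $H$-degree comes from $A$;
\item if $r$ is a square matrix over $A[t]$ all of whose terms have positive $H$-degree, then the cokernel of $1-r$ over $A[t]$ maps bijectively to its cokernel over $A'[t]$.
\end{enumerate}
A graded ideal $J\subseteq A$ is \emph{$H$-contracting} if:
\begin{enumerate}[label=(C\arabic*)]
\item $J$ has local units, that is, every finite subset of $J$ lies in $\varepsilon J\varepsilon$ for an idempotent $\varepsilon\in J$;
\item for each $x\in J$ there is an $n$ such that $ax=0$ for all $a$ of $H$-degree $\ge n$, and $xa=0$ for all $a$ of $H$-degree $\le-n$.
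\end{enumerate}
\end{defn}

\begin{ex}\label{ex:positive}
(a) Let $J$ be $H$-contracting. Then $A\to A/J$ is $H$-positive. Indeed, $A/J$ is a filtered colimit of projective modules on either side by (C1), and $r$ acts locally nilpotently on column vectors over $J[t]$ by (C2). In the same way, the map of opposite rings is $(-H)$-positive.

(b) For any algebra $A$, grade $A[\lambda]$ and $A[\lambda^{\pm1}]$ by the degree in $\lambda$. The inclusion is positive, because $\lambda$ acts bijectively on the cokernel of $1-\lambda r$.
\end{ex}

\begin{lem}\label{lem:extend}
Let $A\to A'$ be $H$-positive, and let $\cE$ be a finitely generated projective $A[t]$-module. Let $w$ be a regular map over $A'[t]$ with target $\cE\otimes_AA'$ and with positive $H$-slopes. Then
\[
\cN=\Ker(\cE\to\Coker w)
\]
is finitely generated projective. The inclusion $m\colon\cN\to\cE$ is regular, its base change is isomorphic to $w$, and $\Sl(m)\subseteq\conv\Sl(w)$.
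\end{lem}
\begin{proof}
First let $w$ be any regular map over $A'[t]$ with positive $H$-slopes, say with target $e'A'[t]^k$. Choose an open convex set $D\supseteq\Sl(w)$ on which $H$ is positive. By Lemma~\ref{lem:basic}(iii) we have $wp=e'-r'$, where $r'=e'r'e'$ is $D$-small and $p$ again has positive $H$-slopes. Lift $r'$ to a matrix $r$ over $A[t]$ with the same terms. By (P3) we obtain an exact sequence
\begin{equation}\label{eq:cokernels}
0\longrightarrow\Coker p\longrightarrow A[t]^k/(1-r)A[t]^k\longrightarrow\Coker w\longrightarrow0.
\end{equation}
So $\Coker w$ is finitely generated over $A[t]$. This applies equally to $p$, whence $\Coker w$ is finitely presented over $A[t]$. This in turn applies to $p$.

Now let $\cE=eA[t]^k$, and take for $e'$ the image of $e$. By \eqref{eq:cokernels}, the map $A[t]^k\to\Coker w$ is onto, and its kernel $\cN\oplus(1-e)A[t]^k$ is an extension of $\Coker p$ by $A[t]^k$. Hence $\cN$ is finitely presented. By (P1), the map $w$ is a resolution of $\Coker w$ by flat $A[t]$-modules. Hence $\cN$ is flat, and so it is projective. Again by (P1), the base change of $m$ is the inclusion of the image of $w$.

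As $t$ acts bijectively on $\Coker w$, the map $m$ is regular. The endomorphism $e-ere$ of $\cE$ factors through $m$. Multiplication by $e$ moves terms by a bounded amount, so $ere$ is $D$-small if $p=p_n$ with $n\gg0$. Thus $\Sl(m)\subseteq D$ by Lemma~\ref{lem:basic}(i). Since $m$ does not depend on $D$, the last assertion follows.
\end{proof}

\subsection{Deforming a splitting}
Let $J$ be $H$-contracting, and denote reduction modulo $J$ by a bar. Lemma~\ref{lem:extend} and its transpose have the following consequence for a regular map $f$.
\begin{itemize}
\item[$(*)$] A left factor $\bar m$ of $\bar f$ with positive $H$-slopes lifts to a left factor $m$ of $f$. A right factor $\bar m$ of $\bar f$ with negative $H$-slopes lifts to a right factor $m$ of $f$. In both cases $\Sl(m)\subseteq\conv\Sl(\bar m)$.
\end{itemize}

\begin{lem}\label{lem:hidden}
Every regular map $f$ satisfies
\[
\Sl(f)\subseteq\conv\bigl(\Sl(\bar f)\cup(\Sl(f)\cap H^\perp)\bigr).
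\]
\end{lem}
\begin{proof}
Let $D\supseteq\Sl(\bar f)$ be open and convex. Lifting the maps of Lemma~\ref{lem:basic}(iii), we obtain
\[
fp=1-r-j,\qquad pf=1-r'-j',
\]
where $r,r'$ are $D$-small and $j,j'$ have entries in $J[t]$. Hence
\[
f^{-1}=(p+f^{-1}j)(1-r)^{-1},\qquad f^{-1}j=(1-r')^{-1}(pj+j'f^{-1}j).
\]
By (C2), the terms of $j'f^{-1}j$ have bounded $H$-degree. Thus $\Sigma(j'f^{-1}j)\subseteq\Sl(f)\cap H^\perp$. Now apply \eqref{eq:Sigma} and shrink $D$.
\end{proof}

\begin{prop}\label{prop:slide}
Let $\ell_s=\ell_0+sH$, for $s\in[a,b]$. Suppose that $\bar d$ splits at $(\ell_s,\tau)$ for all $s$, and that $d$ splits at $(\ell_a,\tau)$. Then $d$ splits at $(\ell_s,\tau)$ for all $s$.
\end{prop}
\begin{proof}
We first compare the splittings $\bar f_>\bar f_=\bar f_<$ at $s_0$ and $\bar g_>\bar g_=\bar g_<$ at a nearby $s\ne s_0$. Slope sets are compact, so the $\ell_s$-slopes of $\bar f_>$ and $\bar f_<$ are still $>\tau$ and $<\tau$. Lemma~\ref{lem:basic}(ii) gives
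\[
\bar g_>=\bar f_>\bar m_1,\qquad\bar g_<=\bar m_3\bar f_<,\qquad\bar f_==\bar m_1\bar m_2\bar m_3,\quad\text{where }\bar m_2=\bar g_=.
\]
Each $\Sl(\bar m_i)$ lies in $\Pi=\{\nu\mid(\ell_{s_0},\nu)=\tau\}$. On $\Pi$ we have $(\ell_s,\nu)-\tau=(s-s_0)(H,\nu)$. So the $H$-slopes of $\bar m_1,\bar m_2,\bar m_3$ have the signs $+,0,-$ if $s>s_0$, and $-,0,+$ if $s<s_0$.

\textit{Step 1: If $d$ splits at $s_0$, then it splits at all slightly larger $s$.} Applying $(*)$ twice, we lift the decomposition of $\bar f_=$ to $f_==m_1m_2m_3$. The $\ell_s$-slopes of $m_1$ and $m_3$ are $>\tau$ and $<\tau$. We have $\Sl(m_2)\subseteq\Sl(f_=)\subseteq\Pi$, and $\Sl(m_2)\subseteq H^\perp$ by Lemma~\ref{lem:hidden}. Therefore $(f_>m_1)\,m_2\,(m_3f_<)$ is a splitting at $s$.

\textit{Step 2: If $d$ splits at all slightly smaller $s$, then it splits at $s_0$.} Let $g_>g_=g_<$ be the splitting at $s$. By $(*)$ we can lift the first two decompositions above to $g_>=f_>m_1$ and $g_<=m_3f_<$, with $\Sl(m_1),\Sl(m_3)\subseteq\Pi$. On $H^\perp$ the functionals $\ell_s$ and $\ell_{s_0}$ agree. Since $\Sl(f_>)\subseteq\Sl(g_>)$, Lemma~\ref{lem:hidden} shows that the $\ell_{s_0}$-slopes of $f_>$ are $>\tau$. In the same way, those of $f_<$ are $<\tau$ and those of $g_=$ equal $\tau$. Therefore $f_>\,(m_1g_=m_3)\,f_<$ is a splitting at $s_0$.

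If $d$ failed to split somewhere, the infimum of such $s$ would contradict one of the two steps.
\end{proof}

\section{The induction}\label{sec:induction}
\subsection{Quotients defined by Fourier support}
Fix $\ell\in\fa$ and $c>0$, and write $P=LU$ for $P_\ell$. The group $U_{\ell\ge c}/U_{\ell>c}$ is isomorphic to $\fg_c(F)$. The Killing form and an additive character identify its Pontryagin dual with $\fg_{-c}(F)$. Thus $M_{U_{\ell>c}}$ is the space of compactly supported sections of a $P$-equivariant sheaf on $\fg_{-c}(F)$, see \cite{BZ}. For a locally closed subvariety $W\subseteq\fg_{-c}$, let $M[W]$ be the space of compactly supported sections over $W(F)$.

For closed and $\alg L$-stable $W$ we put
\[
A(\ell,c,W)=\End_P(M[W])=\Hom_P(M,M[W]).
\]
Since $M$ is a projective representation of $P$, this is the quotient of $A(P,U_{\ell>c})$ by the graded ideal $\Hom_P(M,M[\fg_{-c}\smallsetminus W])$. The ideal of a union $W_1\cup W_2$ is the intersection of the ideals of $W_1$ and $W_2$. The induction will be governed by the integer
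\[
\delta(\ell,c,W)=\dim W-\dim U_{\ell\ge c}-\dim P_\ell .
\]

Let $P'\subseteq P$ be a parabolic, and let $N'$ be an algebraic normal subgroup of $P'$ with $U_{\ell>c}\subseteq N'\subseteq U_{\ell\ge c}$. Let $Y\subseteq\fg_{-c}$ be the annihilator of $N'$, so that $M_{N'}=M[Y]$. The variety $\alg LY$ is closed and irreducible, of dimension at most $\dim Y+\dim P-\dim P'$. We obtain a homomorphism preserving $\deg_\ell$, and an inequality:
\begin{equation}\label{eq:saturate}
A(\ell,c,\alg LY)\longrightarrow A(P',N'),\qquad\delta(\ell,c,\alg LY)\le-\dim N'-\dim P'.
\end{equation}

\subsection{The ray attached to an orbit}\label{subsec:ray}
Let $\cO\subseteq\fg_{-c}$ be a non-zero orbit with an $F$-point, and put $\partial\cO=\overline\cO\smallsetminus\cO$. We use the notation of Lemma~\ref{lem:orbits} and define
\[
\ell_s=\ell+(s-\tfrac c2)H,\qquad 0\le s\le\tfrac c2 .
\]
Then $\varphi\in\fg_{-2s}(\ell_s)$. Call $s\in(0,\frac c2)$ \emph{critical} if, for some root $\gamma$, one of the affine functions $\gamma(\ell_s)$ and $\gamma(\ell_s)-2s$ vanishes at $s$ without vanishing identically. There are finitely many critical values. Let $s_1$ be the largest one, and put $s_1=0$ if there is none.

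For $s\in(s_1,\frac c2)$, the groups $P'=P_{\ell_s}$, $N'=U_{\ell_s>2s}$ and $U_{\ell_s\ge2s}$ do not depend on $s$. With $\eta=\frac c2-s$ we have
\[
\gamma(\ell_s)=\gamma(\ell)-\eta\gamma(H),\qquad\gamma(\ell_s)-2s=\gamma(\ell)-c-\eta(\gamma(H)-2).
\]
Taking $\eta$ small, we find that $P'=RU$, that $L_{\ell_s}=L^0$, that $\fg_{-2s}(\ell_s)=Y^0$, and that the annihilator of $N'$ in $\fg_{-c}(\ell)$ is $Y$. Lemma~\ref{lem:orbits}(iii) now gives $\alg LY=\overline\cO$ and
\begin{equation}\label{eq:delta}
\delta(\ell,c,\overline\cO)=-\dim N'-\dim P'=\delta(\ell_s,2s,Y^0).
\end{equation}
Put $A'=A(P',N')=A(\ell_s,2s,Y^0)$, and define $J'$ by
\[
A'/J'=A(\ell_s,2s,Y^0\smallsetminus\cO^0).
\]

\begin{lem}\label{lem:contracting}
The ideal $J'$ is $H$-contracting.
\end{lem}
\begin{proof}
Write $A'=\Mat_m(e\Hecke(P'/N')e)$. A compact open set $C\subseteq Y^0(F)$ defines an idempotent measure $1_C$ on $U_{\ell_s\ge2s}/N'$, and $p1_C=1_{pC}p$ for $p\in P'$. The entries of the matrices in $J'$ are the linear combinations of the elements $ep1_Ce$ with $C\subseteq\cO^0(F)$. Hence the idempotents $\varepsilon_C=e1_C$, for $K_{P'}$-stable $C\subseteq\cO^0(F)$, are local units.

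There is a compact open set $C_0$ with $e=e1_{C_0}=1_{C_0}e$. Thus $ep\,\varepsilon_C=0$ unless $pC$ meets $C_0$, and $\varepsilon_C\,pe=0$ unless $p^{-1}C$ meets $C_0$. It remains to bound $\deg_H(p)$ from above when $pC$ meets $C_0$. We may assume that $p\in L^0$.

Let $\fg^{(j)}\subseteq\fg$ be the subspace of $H$-weight $j$. Choose bases and put
\[
\Delta(y)=\prod_{j\ge1}\det\bigl((\ad y)^j\colon\fg^{(j)}\to\fg^{(-j)}\bigr)^j,\qquad y\in Y^0 .
\]
Then $\Delta(\varphi)\ne0$ and $\Delta(py)=\chi(p)^{-1}\Delta(y)$, where $\chi(p)=\prod_{j\in\Z}\det(p\,|\,\fg^{(j)})^j$. On $\fa$, the character $\chi$ is the pairing with $H$ under the Killing form. Therefore
\[
|\Delta(py)|=q^{\deg_H(p)}\,|\Delta(y)|.
\]
Now $|\Delta|$ is bounded away from zero on $C$ and bounded above on $C_0$. This gives the bound.
\end{proof}

\begin{lem}\label{lem:square}
The homomorphism \eqref{eq:saturate} induces a cartesian square
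\[
\begin{tikzcd}
A(\ell,c,\overline\cO)\ar[r]\ar[d]&A'\ar[d]\\
A(\ell,c,\partial\cO)\ar[r]&A'/J'.
\end{tikzcd}
\]
\end{lem}
\begin{proof}
The vertical maps are surjective. The left one has kernel $\Hom_P(M,M[\cO])$. The right one has kernel $\Hom_{P'}(M,M[\cO\cap Y])$, because $\cO\cap Y$ is the preimage of $\cO^0$.

By Lemma~\ref{lem:orbits}(iii), the set $\cO(F)$ fibers over the compact space $(\alg L/\alg R)(F)=P/P'$, with fiber $(\cO\cap Y)(F)$. Hence $M[\cO]$ is the smooth induction of $M[\cO\cap Y]$ from $P'$ to $P$. By Frobenius reciprocity, restriction to the fiber maps the first kernel bijectively onto the second.
\end{proof}

\subsection{Reduction to Levi subgroups}

\begin{thm}\label{thm:main}
Let $d\in1+t\Hecke(K_0,G)[t]$ and $\tau\in\R$. Suppose that $d$ splits at $(\ell,\tau)$ over $A(P_\ell,U_\ell)$ for every $\ell\in\fa$. Then $d$ splits at $(\ell,\tau)$ over $A(P_\ell,1)$ for every $\ell\in\fa$.
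\end{thm}
\begin{proof}
Call a triple $(\ell,c,W)$ \emph{good} if $d$ splits at $(\ell,\tau)$ over $A(\ell,c,W)$. We prove that all triples are good. The theorem is the case $c\gg0$, $W=\{0\}$.

By Lemma~\ref{lem:patch}(iii), a union of good subvarieties is good. So $W$ is good as soon as $\overline\cO$ is good for every orbit $\cO\subseteq W$ with an $F$-point. To such an orbit we attach the \emph{complexity}
\[
\bigl(\delta(\ell,c,\overline\cO),\ -\dim\alg G\cO,\ \kappa\bigr),
\]
ordered lexicographically. Here $\kappa$ is the number of critical values, minimized over the choices of $(\varphi,H)$, and $\kappa=0$ for $\cO=\{0\}$. The complexity takes finitely many values as $\ell$, $c$ and $\cO$ vary, and we argue by induction on it.

\textit{The zero orbit.} We have $A(\ell,c,\{0\})=A(P_\ell,U_{\ell\ge c})$. If $U_{\ell\ge c}=U_\ell$, the assumption applies. Otherwise let $c'\in(0,c)$ be maximal with $\fg_{c'}\ne0$. The triples $(\ell,c,\{0\})$ and $(\ell,c',\fg_{-c'})$ have the same algebra and the same $\delta$. The open orbit in $\fg_{-c'}$ is non-zero, and the other orbits have smaller $\delta$. So all of them have smaller complexity, and we are done.

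\textit{A non-zero orbit.} Choose $(\varphi,H)$ realizing $\kappa$, and use the notation of \S\ref{subsec:ray}.

\textit{Step 1: $d$ splits at $(\ell_{s_1},\tau)$ over $A'$.} Note that $P'\subseteq P_{\ell_{s_1}}$. If $s_1=0$, then $N'\supseteq U_{\ell_0}$. The claim then follows from the assumption for $\ell_0$ and from \eqref{eq:restrict}.

Let $s_1>0$. Then $U_{\ell_{s_1}>2s_1}\subseteq N'\subseteq U_{\ell_{s_1}\ge2s_1}$. Let $Y_1\subseteq\fg_{-2s_1}(\ell_{s_1})$ be the annihilator of $N'$, and put $W=\alg L_{\ell_{s_1}}Y_1$. Then $\varphi\in W$. By \eqref{eq:saturate} it suffices to show that $(\ell_{s_1},2s_1,W)$ is good. By \eqref{eq:saturate} and \eqref{eq:delta},
\[
\delta(\ell_{s_1},2s_1,W)\le\delta(\ell,c,\overline\cO).
\]
Hence the non-open orbits in $W$ have smaller complexity than $\cO$. Let $\cO_1$ be the open orbit. If $\varphi\notin\cO_1$, then $\dim\alg G\cO_1>\dim\alg G\cO$ by Lemma~\ref{lem:orbits}(i). If $\varphi\in\cO_1$, then $\alg G\cO_1=\alg G\cO$. In that case the ray of $\cO_1$ defined by $(\varphi,H)$ is $(\ell_s)_{s\le s_1}$, which has one critical value fewer. In both cases $\cO_1$ has smaller complexity.

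\textit{Step 2: $d$ splits at $(\ell_s,\tau)$ over $A'/J'$ for all $s\in[s_1,\frac c2]$.} For $s=s_1$ this follows from Step~1. For $s_1<s<\frac c2$, the orbits in $Y^0\smallsetminus\cO^0$ have smaller $\delta$ than $\cO$, by \eqref{eq:delta}. The orbits in $\partial\cO$ also have smaller $\delta$. So $(\ell,c,\partial\cO)$ is good, and the bottom map of Lemma~\ref{lem:square} settles $s=\frac c2$.

\textit{Step 3.} By Lemma~\ref{lem:contracting} and Proposition~\ref{prop:slide}, the polynomial $d$ splits at $(\ell,\tau)$ over $A'$. It also splits there over $A(\ell,c,\partial\cO)$. Lemmas~\ref{lem:square} and~\ref{lem:patch}(iii) show that $(\ell,c,\overline\cO)$ is good.
\end{proof}

\section{Decomposition of Hecke polynomials}\label{sec:decomp}
\subsection{Hecke polynomials over Levi subgroups}
A \emph{Hecke polynomial of level $K_0$} is a polynomial $d\in1+t\Hecke(K_0,G)[t]$ of one of the following kinds.
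\begin{enumerate}[label=(\alph*)]
\item $K_0=K$, and $d$ satisfies \eqref{eq:binomial}.
\item $d$ comes from a polynomial over the Bernstein center of $G$ with the following property. For each cuspidal pair $(L_1,\pi)$, its value at $\pi\otimes\chi$, as a function of the unramified character $\chi$, is a product of binomials $1-c\chi(g)t^k$ with $g\in L_1$.
\end{enumerate}

\begin{lem}\label{lem:Levi}
Let $d$ be a Hecke polynomial of level $K_0$, and let $\ell\in\fa$. Over $A(P_\ell,U_\ell)$ it is a finite product $\prod_{\sigma\in\R}d_\sigma$, where $d_\sigma(0)=1$ and the $n$-th coefficient of $d_\sigma$ is central of $\ell$-degree $\sigma n$. In particular, $d$ splits at every $(\ell,\tau)$ over this algebra.
\end{lem}
\begin{proof}
Write $P_\ell=LU$. In case (a), conjugation by an element of $K$ normalizing $Z$ reduces us to dominant $\ell$. Collect the factors of \eqref{eq:binomial} by slope. This decomposition is unique by Lemma~\ref{lem:patch}(i), since $\C[\Lambda]$ is reduced and so $1$ is the only unit of $\C[\Lambda][t]$ with constant term $1$.

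The twisted action of the Weyl group of $L$ preserves $\deg_\ell$, and therefore fixes each factor. The Satake transform identifies $\Hecke(K_L,L)$, with its grading, with the algebra of invariants (\cite{HV}; see also \cite[\S5.3]{Hey}). This proves the lemma in case (a).

In case (b), the Bernstein center of $G$ acts on the normalized Jacquet module through the Bernstein center of $L$, by pulling back functions of cuspidal pairs \cite{BDK}. Only finitely many components of $L$ meet $M_U$. On each of them, collect the binomials by slope. By uniqueness as above, the resulting factors depend only on the class of a cuspidal pair in $L$. So their coefficients lie in the Bernstein center of $L$. They are eigenvectors for twisting by the characters $q^{z\deg_\ell}$, $z\in\C$, and hence act homogeneously on $M_U$ with the stated degrees.
\end{proof}

\subsection{Freeness}
Theorem~\ref{thm:main} produces maps between projective modules. To obtain polynomials we must show that these modules are free. This is another consequence of the gap between the slopes.

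\begin{lem}\label{lem:stable}
Let $A$ be a $\Z$-graded algebra and let $\tau\in\Z$. Let $g\colon A[t]\to\cE$ and $f\colon\cE\to A[t]$ be regular, where $g$ has slopes $<\tau$ and $f$ has slopes $>\tau+1$. Then $\cE\oplus A[t]^n\cong A[t]^{n+1}$ for some $n$.
\end{lem}
\begin{proof}
Put $\mathcal B=A[t]$. We use Bass's exact sequence \cite[III.3.7]{Wei}, valid for every ring:
\begin{equation}\label{eq:Bass}
0\to\mathrm K_0(\mathcal B)\to\mathrm K_0(\mathcal B[\lambda])\oplus\mathrm K_0(\mathcal B[\lambda^{-1}])\to\mathrm K_0(\mathcal B[\lambda^{\pm1}]).
\end{equation}
For $i\in\{\tau,\tau+1\}$, let $\theta_i$ be the automorphism of $\mathcal B[\lambda^{\pm1}]$ which fixes $\lambda$ and sends $xt^n$ to $\lambda^{\deg x-in}xt^n$. For the grading by $\lambda$, the map $\theta_i(f)$ has positive slopes and $\theta_i(g)$ has negative slopes.

By Lemma~\ref{lem:extend} and Example~\ref{ex:positive}(b), applied to $\theta_i(f)$, the module $\theta_i(\cE[\lambda^{\pm1}])$ extends to a finitely generated projective $\mathcal B[\lambda]$-module. Applied to the transpose of $\theta_i(g)$, they show that it also extends over $\mathcal B[\lambda^{-1}]$. By \eqref{eq:Bass}, its class comes from $\mathrm K_0(\mathcal B)$. Setting $\lambda=1$, we see that this class is $[\cE[\lambda^{\pm1}]]$.

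Hence $[\cE[\lambda^{\pm1}]]$ is fixed by $\theta_\tau\theta_{\tau+1}^{-1}$, which is the substitution $t\mapsto\lambda t$. By \eqref{eq:Bass}, the group $\mathrm K_0(\mathcal B[\lambda])$ injects into $\mathrm K_0(\mathcal B[\lambda^{\pm1}])$. So the substitution already preserves the class of $\cE[\lambda]$. Setting $\lambda=0$ gives $[\cE]=[(\cE/t\cE)[t]]=[\mathcal B]$.
\end{proof}

Now let $P=P_\ell=LU$ and $A=A(P,1)$, and let $I$ be the kernel of the surjection $A\to A(P,U)$. Choose $a$ in the center of $L$ such that the groups $U_n=a^{-n}(K_0\cap U)a^n$, for $n\in\Z$, increase and exhaust $U$. Let $e_n\in\Hecke(P)$ be the idempotent of $(K_0\cap L)U_n$. Thus $e_n=a^{-n}e_0a^n$, and $e_0$ is the unit of $A$.

An element of $A$ lies in $I$ if and only if it is killed on both sides by $e_n$ for $n\gg0$. So the idempotents $\varepsilon=e_0-e_n$ are local units of $I$. The elements $e_0a^n$ and $a^{-n}e_0$ give mutually inverse isomorphisms between $(1-\varepsilon)A$ and $A$. Therefore
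\begin{equation}\label{eq:absorb}
(1-\varepsilon)A\cong A\cong A\oplus(\varepsilon A)^k,\qquad\text{for all }k\ge0.
\end{equation}

\begin{prop}\label{prop:free}
Let $d$ be a Hecke polynomial of level $K_0$, and let $\tau\in\R$ satisfy $d_\tau=1$. Suppose that $d=fg$ with regular maps over $A[t]$ whose $\ell$-slopes are $>\tau$ and $<\tau$. Then the image of $f$ is $hA[t]$, for some $h\in1+tA[t]$ with $h\equiv\prod_{\sigma>\tau}d_\sigma$ modulo $I$.
\end{prop}
\begin{proof}
Let $\cE$ be the source of $f$, and put $\mathcal B=A[t]$. Put $\bar f=\prod_{\sigma>\tau}d_\sigma$ and $\bar g=\prod_{\sigma<\tau}d_\sigma$. By Lemma~\ref{lem:patch}(i), there is a trivialization $\iota$ of $\cE$ modulo $I$ under which $f$ and $g$ become $\bar f$ and $\bar g$.

Perturb $(\ell,\tau)$ within $\fa_L\times\R$ and rescale it. We may thus assume that $\deg_\ell$ is a $\Z$-grading and that $\tau\in\Z$. We may also assume that the interval $[\tau,\tau+1]$ separates the slopes of $f$ and of the non-constant terms of $\bar f$ from those of $g$ and of the non-constant terms of $\bar g$.

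\textit{Step 1: a stable trivialization compatible with $\iota$.} Let $T$ be the graded polynomial algebra over $\C$ with one variable for each homogeneous component of a non-constant coefficient of $\bar f$ or $\bar g$. These components are central, so we have a homomorphism $T\to A/I$. Let $f_T,g_T\in T[t]$ be the tautological lifts of $\bar f,\bar g$.

Over $\widetilde A=T\times_{A/I}A$, patch $(f_T,g_T)$ and $(f,g)$ as in Lemma~\ref{lem:patch}(iii). The patched module is stably free by Lemma~\ref{lem:stable}. Over $T[t]$, a stable trivialization of it is an invertible matrix. Since $\mathrm K_1(T[t])=\C^\times$, this matrix is stably a product of elementary matrices and a diagonal complex matrix. So it lifts to $\widetilde A[t]$, and we may assume it is the identity. Base change to $A$ gives an isomorphism
\[
\alpha\colon\cE\oplus\mathcal B^n\xrightarrow{\ \sim\ }\mathcal B\oplus\mathcal B^n,\qquad\alpha\equiv\iota\oplus\mathrm{id}\pmod I .
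\]

\textit{Step 2: cancellation.} The blocks $\alpha_{12}$, $\alpha_{21}$ and $\alpha_{22}-1$ have entries in $I[t]$. Choose a local unit $\varepsilon$ for them, and put $\mathcal C=(\varepsilon\mathcal B)^n$. Then $\alpha$ is the direct sum of the identity of $((1-\varepsilon)\mathcal B)^n$ and an isomorphism $\cE\oplus\mathcal C\cong\mathcal B\oplus\mathcal C$. By \eqref{eq:absorb} we get $\cE\oplus\mathcal C\cong\mathcal B$.

Hence $\cE\cong(1-\pi)\mathcal B$ for an idempotent $\pi\in I[t]$. If $\varepsilon'=e_0-e_k$ is a local unit for $\pi$, then
\[
\cE\cong(\varepsilon'-\pi)\mathcal B\oplus(1-\varepsilon')\mathcal B .
\]
By \eqref{eq:absorb}, the second summand is isomorphic to $\mathcal B$ and absorbs $\mathcal C$. Therefore $\cE\cong\cE\oplus\mathcal C\cong\mathcal B$.

The isomorphisms \eqref{eq:absorb} do not involve $t$. So modulo $I$ our trivialization differs from $\iota$ by a constant. It turns $f$ into a polynomial with invertible constant term. Multiplying on the right by the inverse of that term, we obtain $h$.
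\end{proof}

\subsection{The decomposition theorem}

\begin{thm}\label{thm:decomp}
Let $d$ be a Hecke polynomial of level $K_0$, let $\ell\in\fa$, and put $A=A(P_\ell,1)$. There are $\tau_1>\dots>\tau_m$ and $f_i\in1+tA[t]$ such that
\[
d=f_1\dotsm f_m,
\]
where $f_i$ is pure of slope $\tau_i$ and has image $d_{\tau_i}$ in $A(P_\ell,U_\ell)[t]$. For each $\tau\in\R$, the product $\prod_{\tau_i>\tau}f_i$ is determined by $d$ up to right multiplication by a unit of $A[t]$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:Levi} and Theorem~\ref{thm:main}, there is a splitting $f_>f_=f_<$ over $A$ at every $(\ell,\tau)$. Let $\cE_\tau\subseteq A[t]$ be the image of $f_>$. At thresholds slightly above $\tau$ the splitting is $f_>\cdot1\cdot(f_=f_<)$, and at thresholds slightly below it is $(f_>f_=)\cdot1\cdot f_<$.

So the set of $\tau$ for which $f_=$ is not an isomorphism has no accumulation point. It consists of $\ell$-slopes of $d$, and hence it is finite. Add to it all $\sigma$ with $d_\sigma\ne1$, and list the result as $\tau_1>\dots>\tau_m$.

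The module $\cE_\tau$ is constant on each complementary interval. It equals $A[t]$ for $\tau>\tau_1$ and $dA[t]$ for $\tau<\tau_m$. Put $h_0=1$ and $h_m=d$. For $0<i<m$, let $h_i$ be the generator of $\cE_\tau$ given by Proposition~\ref{prop:free}, where $\tau_{i+1}<\tau<\tau_i$. Then $f_i=h_{i-1}^{-1}h_i$ represents the map $f_=$ at $\tau_i$. So it is a polynomial, it is pure of slope $\tau_i$, and its image is $d_{\tau_i}$. Uniqueness follows from Lemma~\ref{lem:patch}(i).
\end{proof}

For $K_0=K$ this is Theorem~\ref{intro:decomp}. From now on we take $K_0=K$. Multiplying consecutive factors gives the first consequence.

\begin{cor}\label{cor:lift}
Let $\ell$ be dominant and let $P=P_\ell$. Write $\Theta(d)=\tilde g_1\dotsm\tilde g_k$, where the $\tilde g_i$ are subproducts of \eqref{eq:binomial} and all slopes in $\tilde g_i$ exceed all slopes in $\tilde g_j$ for $i<j$. Then $d=g_1\dotsm g_k$ with $g_i\in1+t\Hecke(K_P,P)[t]$ and $\Theta(g_i)=\tilde g_i$. \qed
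\end{cor}

For an open subgroup $K'\subseteq K_B$, the algebra $\Hecke(K_B,B)$ is a corner of $\Hecke(K',B)$. We view $1+\sum_{i\ge1}x_it^i$ as a polynomial over the larger algebra by reading $1$ as its unit.

\begin{cor}\label{cor:linear}
Let $G$ be split, let $K$ be hyperspecial, and let $r$ be an $n$-dimensional representation of the dual group.
\begin{enumerate}
\item We have $d_r=g_1\dotsm g_n$ with $g_i\in1+t\Hecke(K_B,B)[t]$, where the $\Theta(g_i)$ are the linear factors of $\Theta(d_r)$.
\item For some conjugate $K'\subseteq K_B$ of $K_B$ containing $K_Z$, we have
\[
d_r=(1-Y_1t)(1-Y_2t)\dotsm(1-Y_Nt),\qquad Y_j\in\Hecke(K',B).
\]
The non-zero $\Theta(Y_j)$ are the $n$ reciprocal roots of $\Theta(d_r)$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) Over $\Hecke(K,G)$, the polynomial $d_r$ is a product of polynomials attached to single Weyl orbits of weights. Apply Corollary~\ref{cor:lift} to each of them, with a regular dominant $\ell$ that separates the weights.

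(ii) Take $P=B$ and consider the increasing union of the algebras
\[
\Hecke(a^jK_Ba^{-j},B)=e_{-j}\Hecke(B)e_{-j},
\]
with a unit adjoined. Let $f$ be a polynomial over this algebra with $f(0)=1$ and $\deg\Theta(f)\le1$. We show by induction on $k=\deg f$ that $f$ is a product of polynomials $1-Yt$.

Let $k\ge2$. The leading coefficient $x$ lies in $\Ker\Theta$. Choose $j$ such that the non-constant coefficients of $f$ lie in $e_{-j}\Hecke(B)e_{-j}$ and such that $x=x\varepsilon$, where $\varepsilon=e_{-j}-e_j$. Put $v=a^{2j}\varepsilon$ and $w=\varepsilon a^{-2j}$. The idempotent $vw=e_{-3j}-e_{-j}$ is orthogonal to $e_{-j}$. Hence
\[
fv=v,\qquad wf=w,\qquad xwv=x,\qquad v^2=(xw)^2=0.
\]
It follows that
\[
f=(1+xw\,t^{k-1})\cdot(f-xt^k+vt-xw\,t^{k-1})\cdot(1-vt).
\]
The three factors have degree less than $k$, and $\Theta(v)=\Theta(w)=0$. This completes the induction. Apply it to each $g_i$. The last assertion follows from unique factorization in $\C[\Lambda][t]$.
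\end{proof}

\begin{ex}
The order of the factors in Corollary~\ref{cor:lift} matters, even though their degrees are unrestricted. In the notation of \S\ref{subsec:motivation}, suppose that $Q_1=fg$, where $f(0)=g(0)=1$, $\Theta(f)=1-x^{-1}t$ and $\Theta(g)=1-xt$. For $n\gg0$ we have $X^ng=(1-Xt)X^n$ and $fX^{*n}=X^{*n}(1-X^*t)$. Hence
\[
EX^nQ_1^{-1}X^{*n}E=E(1-Xt)^{-1}(1-X^*t)^{-1}E=\sum_{i\ge0}t^{2i}E.
\]
By \eqref{eq:Q1}, however, the left side equals $\sum_{i=0}^nt^{2i}E$. So no such decomposition exists.
\end{ex}

\end{document}
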